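\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{con}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{Two-part set systems by shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Erd\H os, Gerbner, Lemons, Mubayi, Palmer and Patk\'os says
that the largest 1-part intersecting, 1-part Sperner system on a set
$X=X_1\cup X_2$ has $2^{|X|-2}$ members. It rests on the bound
$|\cF|+|\cG|\le 2^{n-1}$ for intersecting, cross-Sperner systems
$\cF,\cG$ on $n$ points. We prove both results from first principles,
with no correlation inequality and no linear algebra. The idea is to
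leave $\cF$ alone and to shift $\cG$ upward once in each coordinate.
The two systems then form a single intersecting system with
$|\cF|+|\cG|$ members.
\end{abstract}

\section{Introduction}

We write $2^X$ for the power set of a finite set $X$, and
$[n]=\{1,\dots,n\}$. A set system is \textit{intersecting} if any two of
its members, equal or not, have a common element. Such a system never
contains a set together with its complement, so for $n\ge1$ an
intersecting subsystem of $2^{[n]}$ has at most $2^{n-1}$ members. This
is the only extremal fact we will need. Two sets are \textit{comparable}
if one is a subset of the other, equality included. A system is
\textit{Sperner} if no two distinct members are comparable, and two
systems are \textit{cross-Sperner} if no member of the first is
comparable with a member of the second.

Katona \cite{Ka} and Kleitman \cite{K65} extended Sperner's theorem to
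a ground set split into two parts. Erd\H os, Gerbner, Lemons, Mubayi,
Palmer and Patk\'os \cite{EGLMPP} studied versions of this problem that
involve the intersecting property. Let $X$ be partitioned into non-empty
sets $X_1$ and $X_2$, and call $F\cap X_i$ the \textit{trace} of $F$ on
$X_i$. For $\cF\subseteq 2^X$ and $A\subseteq X_1$ put
$\cF_A=\{B\subseteq X_2: A\cup B\in\cF\}$.

\begin{defn}
A system $\cF\subseteq 2^X$ is \textit{1-part intersecting, 1-part
Sperner} (a 1I1S-system) if, whenever two distinct members have disjoint
traces on one part, their traces on the other part are not comparable.
\end{defn}

In Section~\ref{sec:1I1S} we give a short proof of the main result of
\cite{EGLMPP}.\footnote{That the parts are non-empty and that equal sets
count as comparable is implicit in the proof in \cite{EGLMPP}. The
theorem needs both conventions. Without the first, take $X_1=\emptyset$
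and all 2-subsets of $X_2=[3]$. Without the second, take $X_1=\{1\}$,
$X_2=\{2\}$ and the system $\{\{1\},\{1,2\}\}$.}

\begin{theorem}[\cite{EGLMPP}]\label{thm:1I1S}
The maximum size of a 1I1S-system on $X=X_1\cup X_2$ is $2^{|X|-2}$.
\end{theorem}

As in \cite{EGLMPP}, we obtain it by applying the next theorem to the
systems $\cF_A$ and $\cF_{X_1\setminus A}$. All the difficulty lies here.

\begin{theorem}\label{thm:cross}
Let $n\ge1$. If $\cF,\cG\subseteq 2^{[n]}$ are intersecting and
cross-Sperner, then
$$|\cF|+|\cG|\le 2^{n-1}.$$
\end{theorem}

The proof in \cite{EGLMPP} combines the Four Functions Theorem of
Ahlswede and Daykin \cite{AD} with the Marica--Sch\"onheim inequality
\cite{MS}. The bound also follows from an earlier theorem of Hilton
\cite{Hi}, who only assumed that neither system contains a complementary
pair. Kleitman \cite{Krev} reproved Hilton's theorem with the
Harris--Kleitman correlation inequality \cite{Ha,K66}. (We rely on
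\cite{BNST,PYZ} for the contents of \cite{Hi,Krev}.) Hilton's conjecture
that the bound persists for any number of systems was recently proved by
Peng, Yan and Zhao \cite{PYZ}, with a rank argument over a field of
rational functions, and by B\"ottcher, Noohi, Skokan and Talbot
\cite{BNST}, with an induction that follows the components of the
comparability graph.

The shortest earlier route known to us is through correlation: if the
up-sets generated by $\cF$ and $\cG$ have densities $u,v\le 1/2$, then
the Harris--Kleitman inequality bounds the density of $\cF\cup\cG$ by
$u(1-v)+v(1-u)\le 1/2$. The work is then done by that inequality, which
has to be proved separately. The proof below quotes no theorem and
contains no estimate. It rearranges $\cF\cup\cG$ into one intersecting
system of the same size.

Our tool is the shift with which Alon \cite{Al} and Frankl \cite{Fr}
proved the Sauer--Shelah lemma. Lemma~\ref{lem:back} is a weak form, with
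complements taken, of the known fact that a system shatters every member
of its down-shift. The sets described in that lemma are also counted, in
complemented form, in \cite{BNST}, and the fact that there are at least
$|\cG|$ of them follows from \cite{MS} too. What we have not seen before
is the observation that the shifted copy of $\cG$ can simply be added to
$\cF$.

\section{1-part intersecting, 1-part Sperner systems}\label{sec:1I1S}

We prove Theorem~\ref{thm:cross} first and then deduce
Theorem~\ref{thm:1I1S}. For $S\subseteq[n]$ let $\bar S=[n]\setminus S$.

\begin{con}\label{con:shift}
Given $\cG\subseteq 2^{[n]}$, put $\cG_0=\cG$ and perform rounds
$i=1,\dots,n$. In round $i$, each $G\in\cG_{i-1}$ with
$G\cup\{i\}\notin\cG_{i-1}$ is replaced by $G\cup\{i\}$, and the other
members stay. Call the result $\cG_i$. The new sets are distinct and were
not present before the round, so $|\cG_n|=|\cG|$.
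\end{con}

\begin{lemma}\label{lem:back}
For every $S\in\cG_n$ there are $G,G'\in\cG$ with $G\subseteq S$ and
$\bar S\subseteq G'$.
\end{lemma}

\begin{proof}
Sets only grow, so for $G$ we take the member of $\cG$ that became $S$.
To find $G'$, start with $T=S$ and, for $i=n,\dots,1$, turn $T\in\cG_i$
into a member of $\cG_{i-1}$ as follows. If $i\in T$, then $T$ or
$T\setminus\{i\}$ lies in $\cG_{i-1}$, and we take one that does. If
$i\notin T$, then $T$ stayed in round $i$, so $T\cup\{i\}\in\cG_{i-1}$,
and we take this set. Each element is touched only in its own step, and
it is inserted if it was missing from $S$. Hence we end with a member of
$\cG$ containing $\bar S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Let $S\in\cG_n$, and take $G,G'$ from Lemma~\ref{lem:back}. By the
cross-Sperner property, $S\notin\cF$, because $G\subseteq S$. Also $S$
meets every $F\in\cF$, because otherwise
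$F\subseteq\bar S\subseteq G'$. Any two members of $\cG_n$ meet, since
they contain members of $\cG$. Thus $\cF\cup\cG_n$ is an intersecting
system with $|\cF|+|\cG|$ members, and so $|\cF|+|\cG|\le2^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1I1S}]
Fix $x_1\in X_1$ and $x_2\in X_2$. The $2^{|X|-2}$ sets containing both
points form a 1I1S-system, as no two of them have disjoint traces on
either part.

For the upper bound, let $\cF$ be a 1I1S-system, let $A\subseteq X_1$,
and put $A'=X_1\setminus A$. The sets $A$ and $A'$ are distinct and
disjoint, so $\cF_A$ and $\cF_{A'}$ are cross-Sperner. Two distinct
members of $\cF_A$ come from sets with the same trace on $X_1$, so they
meet, and the same holds in $\cF_{A'}$. We claim that
$$|\cF_A|+|\cF_{A'}|\le 2^{|X_2|-1}.$$
If one of the two systems contains $\emptyset$, then it has no other
member and the other system is empty, so the sum is 1. Otherwise both are
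intersecting and Theorem~\ref{thm:cross} applies. Adding this inequality
over the $2^{|X_1|-1}$ pairs $\{A,A'\}$ gives $|\cF|\le2^{|X|-2}$.
\end{proof}

\begin{remark}
The same shift proves Hilton's theorem \cite{Hi}. Suppose that $\cF$ and
$\cG$ are cross-Sperner and that neither contains a complementary pair.
If $S,\bar S\in\cG_i$ with, say, $i\notin S$, then $\cG_{i-1}$ contains
both $S$ and $S\cup\{i\}$, and also one of their complements $\bar S$ and
$\bar S\setminus\{i\}$. Hence $\cG_n$, like $\cG$, has no complementary
pair. By Lemma~\ref{lem:back}, if $S\in\cG_n$ then neither $S$ nor
$\bar S$ is in $\cF$. So $\cF\cup\cG_n$ has $|\cF|+|\cG|$ members and no
complementary pair, and again $|\cF|+|\cG|\le2^{n-1}$.
\end{remark}

\end{document}
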